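\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\1{\mathbf{1}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Lc{\mathcal{L}}
\def\Pc{\mathcal{P}}
\def\Sc{\mathcal{S}}
\def\Wc{\mathcal{W}}
\def\Om{\Omega}
\def\om{\omega}
\def\eps{\varepsilon}
\def\Eo{\E^{\circ}}
\def\Mo{M^{\circ}}
\def\so{\sigma^{\circ}}
\def\Eb{\overline{\E}}
\def\Pb{\overline{\P}}
\def\Fb{\overline{\F}}
\def\Et{\widetilde{\E}}
\def\Xt{\widetilde{X}}
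\def\At{\widetilde{A}}
\def\Mt{\widetilde{M}}
\def\st{\widetilde{\sigma}^{\circ}}
\def\Fct{\widetilde{\Fc}}
\def\Omt{\widetilde{\Om}}
\def\tr{\operatorname{tr}}

\title{A short proof of the $C^1$-It\^o formula\\ for flows of conditional distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the It\^o formula of Bouchard, Tan and Wang for $C^1$-functionals of the conditional marginal laws of a continuous semimartingale, under the original hypotheses. We compute an ordinary covariation with a conditionally independent copy of the semimartingale, and integrate the copy out only at the end. With one more lemma, the argument also covers the conditional laws of weak Dirichlet processes that satisfy a uniform integrability condition. Those authors had left the weak Dirichlet case open.
\end{abstract}

\section{Introduction}

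A $C^1$-function of a semimartingale need not be a semimartingale, but it still has a martingale part. Using the calculus via regularization of Russo and Vallois \cite{RV}, Gozzi and Russo \cite{GR} showed that it is a weak Dirichlet process. It is the sum of the expected stochastic integral and of an orthogonal process, one whose covariation with every continuous local martingale vanishes. A version for random fields is given in \cite{FS}.

Mean-field problems with common noise call for a chain rule along flows of conditional laws. For $C^2$-functionals, such rules can be found in \cite{CD,FTT,GZ,TT}. Bouchard, Tan and Wang \cite{BTW} dispensed with the second derivatives. They consider a continuous semimartingale
$$
X=X_0+A+M+\int_0^\cdot \so_s\,d\Mo_s ,
$$
its marginal laws $m_t$ given the common noise $\Mo$, and a weak Dirichlet process $Y$ with martingale part $M^Y$. Their main theorem states that, for $F$ continuously differentiable in $(y,m)$, the process $F(t,Y_t,m_t)$ is weak Dirichlet with martingale part
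$$
\int_0^t D_yF(s,Y_s,m_s)\,dM^Y_s+\int_0^t \E\big[D_mF(s,y,m_s,X_s)\so_s\,\big|\,\Mo\big]_{y=Y_s}\,d\Mo_s .
$$
They deduce from it a verification theorem for McKean--Vlasov control.

The purpose of this paper is to give a shorter proof of this formula. One has to find the covariation of $F(\cdot,Y,m)$ with a continuous martingale $N$. In \cite{BTW}, which contains the only earlier proof we know of, the conditional expectation is taken before the limit. The increment in $m$ is then split into four terms, the conditional quadratic variations of the three parts of $X$ are computed separately, and conditional expectations are commuted with stochastic integrals. We avoid these steps by taking the limit first. Let $\Xt$ be a conditionally independent copy of $X$. The increment in $m$ is the average, over the copy, of a continuous field $H$ times the increment of $\Xt$. Before averaging, the variable $m$ is therefore treated exactly like the variable $y$, and the answer is read off from the ordinary bracket
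$$
[\Xt,N]=\int_0^\cdot \st_s\,d[\Mo,N]_s .
$$
A single Cauchy--Schwarz inequality, in which $H$ is paired with $N$ rather than with $\Xt$, then allows us to average.

The tools are known. The first-order expansion of $F$ and the treatment of the time variable follow \cite{GR,BTW}. Conditionally independent copies are the usual way of writing the $C^2$-formula, see Carmona and Delarue \cite{CD}, and brackets involving a copy appear in Guo and Zhang \cite{GZ}. The closest argument is that of Fadle, Talbi and Touzi \cite{FTT}. They obtain the second-order term of the $C^2$-formula by passing to the limit on the enlarged space and then conditioning, for bounded second derivatives. What we add is that this order of operations proves the $C^1$-formula, and that the conditional $L^2$ bound on $D_mF$ assumed in \cite{BTW} is enough to justify it.

The proof also isolates the role of the finite variation of $A$. This leads to our second result: the formula remains true when $A$ is only orthogonal, provided that its approximate quadratic variations are locally uniformly integrable. Under this condition, it answers a question raised in \cite{BTW}.

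Section \ref{sec:Ito} contains the formula and its complete proof. Section \ref{sec:WD}, which is not needed for that proof, treats orthogonal $A$.

\section{The \texorpdfstring{$C^1$}{C1}-It\^o formula for flows of semimartingale distributions}\label{sec:Ito}

We work on a complete probability space $(\Om,\Fc,\P)$ with a filtration $\F=(\Fc_t)_{t\ge0}$ that is right-continuous and complete. Martingales and adaptedness refer to $\F$ unless another filtration is named. Gradients are row vectors.

\subsection{Preliminaries}

We write $\Pc_2(\R^d)$ for the probability measures on $\R^d$ with a finite second moment, endowed with the Wasserstein distance $\Wc_2$.

\begin{definition}
A function $F:\R_+\times\R^d\times\Pc_2(\R^d)\to\R$ is of class $C^{0,1,1}$ if $F$, $D_yF$ and $D_mF:=D_x\delta_mF$ exist and are jointly continuous. Here the linear derivative $\delta_mF(t,y,\mu,x)$ is continuous in $(\mu,x)$, has at most quadratic growth in $x$ uniformly for $\mu$ in bounded sets, and satisfies
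\begin{equation}\label{eq:lin}
F(t,y,\nu)-F(t,y,\mu)=\int_0^1\!\!\int_{\R^d}\delta_mF\big(t,y,\mu+\lambda(\nu-\mu),x\big)\,(\nu-\mu)(dx)\,d\lambda .
\end{equation}
\end{definition}

For $\eps\in[0,1]$, let $\Delta Z_s:=Z_{s+\eps}-Z_s$. For $\eps>0$ and continuous processes $Z$ and $N$, with $N$ real-valued, set
$$
[Z,N]^\eps_t:=\frac1\eps\int_0^t\Delta Z_s\,\Delta N_s\,ds,
\qquad
Q^\eps_T(Z):=\frac1\eps\int_0^T|\Delta Z_s|^2\,ds .
$$
Limits in $\eps$ are taken along an arbitrary sequence in $(0,1]$ tending to $0$. The abbreviation u.c.p.\ means uniformly on compact time intervals, in probability.

\begin{definition}
The covariation $[Z,N]$ is the u.c.p.\ limit of $[Z,N]^\eps$, when it exists. A continuous adapted process $Z$ is \emph{orthogonal} if $[Z,N]=0$ for all continuous local martingales $N$. It is a \emph{weak Dirichlet process} if it is the sum of a continuous local martingale and an orthogonal process.
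\end{definition}

Apart from textbook stochastic calculus \cite{Protter}, we use one outside result: for continuous semimartingales, the covariation exists and equals the usual bracket \cite[Proposition 1.1]{RV}. We also record two elementary estimates. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\text{the total variation of $[Z,N]^\eps$ on $[0,T]$ is at most } \sqrt{Q^\eps_T(Z)\,Q^\eps_T(N)} .
\end{equation}
If $L$ is a square integrable martingale, then $\E|\Delta L_s|^2=\E|L_{s+\eps}|^2-\E|L_s|^2$, and so
\begin{equation}\label{eq:EQ}
\E\big[Q^\eps_T(L)\big]=\frac1\eps\int_T^{T+\eps}\E|L_s|^2ds-\frac1\eps\int_0^{\eps}\E|L_s|^2ds\le \E|L_{T+1}|^2 .
\end{equation}

\subsection{Main Result}

Consider an $\R^d$-valued process
\begin{equation}\label{eq:X}
X_t=X_0+A_t+M_t+\int_0^t\so_s\,d\Mo_s,\qquad t\ge0 .
\end{equation}
Here $X_0\in L^2(\Fc_0)$, $M$ and $\Mo$ are continuous vector-valued martingales, $\so$ is progressively measurable and matrix-valued, and $A$ is continuous and adapted, with finite total variation $|A|$. The processes $A$, $M$ and $\Mo$ start from $0$. Let $\G=(\Gc_t)_{t\ge0}$ be the filtration generated by $\Mo$, and put
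$$
\Gc:=\sigma(\Mo_s,\,s\ge0),\qquad \Eo:=\E[\,\cdot\,|\,\Gc],\qquad V:=\tr[\Mo].
$$

\begin{assumption}\label{ass:X}
{\rm(i)} There are $\G$-stopping times $\tau_n\uparrow\infty$ such that, for all $n$ and $t$,
$$
\E\Big[\tr[M]_{t\wedge\tau_n}+|A|^2_{t\wedge\tau_n}+\int_0^{t\wedge\tau_n}|\so_s|^2\,dV_s\Big]<\infty .
$$
{\rm(ii)} $[M,\Phi]=0$ for every c\`adl\`ag $\G$-martingale $\Phi$.

\noindent{\rm(iii)} $\P[D\,|\,\Gc]=\P[D\,|\,\Gc_t]$ a.s., for all $t\ge0$ and $D\in\Fc_t$.
\end{assumption}

Condition (iii), the $(H)$-hypothesis, says that $\Fc_t$ and $\Gc$ are independent given $\Gc_t$. Thus $\E[\zeta|\Fc_t]=\E[\zeta|\Gc_t]$ for integrable $\Gc$-measurable $\zeta$. In particular, $\G$ is right-continuous up to null sets and $\G$-martingales are $\F$-martingales. As usual, $\G$-martingales need only be adapted up to null sets.

We now construct the copy, which also provides regular versions of the conditional laws. Consider the continuous adapted process
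$$
\Xi:=\Big(X,\,A,\,M,\,\Mo,\,V,\,\int_0^\cdot\so_s\,dV_s\Big).
$$
By Lebesgue's differentiation theorem, $\so$ is $dV\,d\P$-a.e.\ the left derivative of the last component with respect to $V$. We may therefore take $\so$ to be a predictable functional of $\Xi$. Let $\Omt$ be the Polish space of continuous paths in which $\Xi$ lives, with canonical process $\widetilde\Xi$ and canonical filtration $(\Fct_t)_{t\ge0}$. Let $(\P_\om)_{\om\in\Om}$ be a regular conditional law of $\Xi$ given $\Gc$. On $\Om\times\Omt$, define
$$
\Pb(d\om,d\widetilde\om):=\P(d\om)\,\P_\om(d\widetilde\om),
$$
and let $\Fb$ be the usual augmentation of $(\Fc_t\otimes\Fct_t)_{t\ge0}$. We write $\Eb$ for expectation under $\Pb$, and $\Et$ for integration against $\P_\om(d\widetilde\om)$ with $\om$ fixed.

Random variables on $\Om$ keep their names on the product. For a functional $\eta=f(\Xi)$, we put $\widetilde\eta:=f(\widetilde\Xi)$. Then $\widetilde\Xi$ has the law of $\Xi$, and $\widetilde\eta=\eta$ a.s.\ when $\eta$ is $\Gc$-measurable. The latter applies to $\Mo$, $V$ and $\tau_n$. Moreover $\Et[\widetilde\eta]=\Eo[\eta]$, so that for a random variable $\xi$ on $\Om$,
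\begin{equation}\label{eq:copy}
\Eb[\xi\,\widetilde\eta]=\E\big[\xi\,\Eo[\eta]\big]=\E\big[\Eo[\xi]\,\eta\big]
\end{equation}
whenever one of $\xi,\eta$ is bounded and the other is integrable. By the $(H)$-hypothesis, $\om\mapsto\P_\om(B)$ is $\Fc_t$-measurable for $B\in\Fct_t$. Hence $\Et$ maps $(\Fc_t\otimes\Fct_t)$-progressive processes to $\F$-progressive ones.

The flow of conditional laws is the adapted process
$$
m_t:=\P_\om\circ\Xt_t^{-1}=\Lc(X_t\,|\,\Gc)=\Lc(X_t\,|\,\Gc_t).
$$
By Doob's inequality, $\sup_{t\le T}|X_{t\wedge\tau_n}|\in L^2$. Hence $\Et[\sup_{t\le T}|\Xt_t|^2]<\infty$ a.s.\ on $\{\tau_n\ge T\}$ for each $n$, and thus a.s. Since $\Wc_2(m_s,m_t)^2\le\Et|\Xt_s-\Xt_t|^2$, dominated convergence shows that $m$ is a.s.\ continuous in $\Pc_2(\R^d)$.

Finally, let $Y=Y_0+A^Y+M^Y$ be an $\R^d$-valued continuous weak Dirichlet process, with orthogonal part $A^Y$ and local martingale part $M^Y$. We suppose that $Y$ has finite quadratic variation, so that $Q^\eps_T(Y)$ converges in probability.

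\begin{assumption}\label{ass:F}
For all $n\ge1$ and $T,R>0$, there is a constant $C$ such that
$$
\Eo\Big[\big|D_mF\big(r,\,y,\,(1-\lambda)m_{s\wedge\tau_n}+\lambda m_{t\wedge\tau_n},\,(1-u)X_{s\wedge\tau_n}+uX_{t\wedge\tau_n}\big)\big|^2\Big]\le C\quad\text{a.s.}
$$
whenever $r\le 2T$, $s\le t\le T$, $|y|\le R$ and $\lambda,u\in[0,1]$.
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.3]{BTW}}]\label{thm:main}
Let $F$ be of class $C^{0,1,1}$, and suppose that Assumptions \ref{ass:X} and \ref{ass:F} are satisfied. Then there is an orthogonal process $\Gamma$ such that, for all $t\ge0$,
\begin{equation}\label{eq:Ito}
F(t,Y_t,m_t)=F(0,Y_0,m_0)+\int_0^tD_yF(s,Y_s,m_s)\,dM^Y_s+\int_0^th_s\,d\Mo_s+\Gamma_t ,
\end{equation}
where
$$
h_s:=\Et\big[D_mF(s,Y_s,m_s,\Xt_s)\,\st_s\big]=\Eo\big[D_mF(s,y,m_s,X_s)\,\so_s\big]_{y=Y_s}.
$$
\end{theorem}

\begin{remark}
(i) These are the hypotheses of \cite{BTW}. The condition $X_0\in L^2$ is implicit there: since $\Gc_0$ is trivial, it only says that $m_0\in\Pc_2(\R^d)$. We do not need $\Fc$ to be countably determined.

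(ii) The first expression for $h$ fixes a progressively measurable version of the second. Its integrability with respect to $\Mo$ is checked in the proof.
\end{remark}

The proof uses three short lemmas, which are stated and proved right after it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) \emph{Expansion of the increment.} Put $U_t:=F(t,Y_t,m_t)$, and define
\begin{align*}
\theta^\eps_s&:=F(s+\eps,Y_s,m_s)-F(s,Y_s,m_s),\\
G^\eps_s&:=\int_0^1D_yF(s+\eps,\,Y_s+\lambda\Delta Y_s,\,m_{s+\eps})\,d\lambda,\\
H^\eps_s&:=\int_0^1\!\!\int_0^1D_mF(s+\eps,\,Y_s,\,m_s+\lambda\Delta m_s,\,\Xt_s+u\Delta\Xt_s)\,du\,d\lambda .
\end{align*}
These fields are a.s.\ jointly continuous in $(s,\eps)\in\R_+\times[0,1]$.

Fix $T>0$. The events $\Om_n:=\{\tau_n\ge T+1,\ \sup_{s\le T}|Y_s|\le n\}$ increase to $\Om$ a.s. By Fatou's lemma, the bound of Assumption \ref{ass:F}, written with $\Et$, extends from a countable dense set of parameters to all parameters, outside a single null set. We may thus substitute $y=Y_s$. Jensen's inequality gives constants $C_n$ such that, a.s.\ on $\Om_n$,
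\begin{equation}\label{eq:H}
\Et|H^\eps_s|^2\le C_n\qquad\text{for all } s\le T \text{ and }\eps\in[0,1].
\end{equation}
In particular, a.s.\ on $\Om_n$,
\begin{equation}\label{eq:h}
\int_0^T\big(\Et|H^0_s\,\st_s|\big)^2dV_s\le C_n\,\Eo\Big[\int_0^{T\wedge\tau_n}|\so_s|^2dV_s\Big]<\infty .
\end{equation}
So $h=\Et[H^0\st]$ is integrable with respect to $\Mo$, and \eqref{eq:Ito} defines a continuous adapted process $\Gamma$.

Under $\P_\om$, the variables $\Xt_s$ and $\Xt_{s+\eps}$ have laws $m_s$ and $m_{s+\eps}$. Hence \eqref{eq:lin} and the fundamental theorem of calculus, in $x$ and in $y$, give
\begin{equation}\label{eq:incr}
\Delta U_s=\theta^\eps_s+G^\eps_s\,\Delta Y_s+\Et\big[H^\eps_s\,\Delta\Xt_s\big].
\end{equation}

(ii) \emph{Passage to the limit.} We must show that $[\Gamma,N]=0$ for every continuous local martingale $N$. By stopping, we may assume that $N$ is bounded. Multiplying \eqref{eq:incr} by $\Delta N_s/\eps$ and integrating, we get
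$$
[U,N]^\eps_t=\frac1\eps\int_0^t\theta^\eps_s\,\Delta N_s\,ds+\int_0^tG^\eps_s\,d[Y,N]^\eps_s+\Et[J^\eps_t],
\qquad
J^\eps_t:=\int_0^tH^\eps_s\,d[\Xt,N]^\eps_s .
$$
The first term tends to $0$ u.c.p., by Lemma \ref{lem:lim}(ii). Since $[Y,N]=[M^Y,N]$, the second tends to $\int_0^\cdot G^0_s\,d[M^Y,N]_s$ u.c.p., by Lemma \ref{lem:lim}(i). The same lemma applies to $J^\eps$ under $\Pb$, in view of Lemmas \ref{lem:bracket} and \ref{lem:UI}, and gives
\begin{equation}\label{eq:J}
J^\eps\longrightarrow J:=\int_0^\cdot H^0_s\,\st_s\,d[\Mo,N]_s\qquad\text{u.c.p.}
\end{equation}

(iii) \emph{Averaging over the copy.} Let $B\subset\Om_n\times\Omt$ be measurable. We use the Cauchy--Schwarz inequality, and then \eqref{eq:H} together with the fact that $N$ does not depend on $\widetilde\om$:
\begin{align*}
\Big(\Eb\Big[\1_B\sup_{t\le T}|J^\eps_t|\Big]\Big)^2
&\le\Eb\Big[\1_{\Om_n}\frac1\eps\int_0^T|H^\eps_s|^2|\Delta N_s|^2ds\Big]\;\Eb\big[\1_B\,Q^\eps_T(\Xt)\big]\\
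&\le C_n\,\E\big[Q^\eps_T(N)\big]\;\Eb\big[\1_B\,Q^\eps_T(\Xt_{\cdot\wedge\tau_n})\big].
\end{align*}
The factor $\E[Q^\eps_T(N)]$ is bounded by \eqref{eq:EQ}, and the variables $Q^\eps_T(\Xt_{\cdot\wedge\tau_n})$ are uniformly integrable by Lemma \ref{lem:UI}. Hence the variables $\1_{\Om_n}\sup_{t\le T}|J^\eps_t|$ are uniformly integrable. By \eqref{eq:J} and Vitali's theorem,
$$
\E\Big[\1_{\Om_n}\sup_{t\le T}\big|\Et[J^\eps_t]-\Et[J_t]\big|\Big]\le\Eb\Big[\1_{\Om_n}\sup_{t\le T}|J^\eps_t-J_t|\Big]\longrightarrow0 .
$$
By \eqref{eq:h} and the Kunita--Watanabe inequality, Fubini's theorem applies and gives $\Et[J_t]=\int_0^th_s\,d[\Mo,N]_s$. As $n$ and $T$ are arbitrary, we have proved that
$$
[U,N]=\int_0^\cdot D_yF(s,Y_s,m_s)\,d[M^Y,N]_s+\int_0^\cdot h_s\,d[\Mo,N]_s ,
$$
that is, $[\Gamma,N]=0$.
\end{proof}

\begin{lemma}\label{lem:bracket}
Let $N$ be a bounded continuous martingale. Then, under $\Pb$,
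$$
[\Xt,N]=\int_0^\cdot\st_s\,d[\Mo,N]_s .
$$
\end{lemma}

\begin{proof}
Let $s\le t$, and let $\eta$ be a bounded functional of $(\Xi_r)_{r\le s}$. By the $(H)$-hypothesis, $\Eo[\eta]$ is $\Fc_s$-measurable. So, for any $\F$-martingale $L$ and bounded $\Fc_s$-measurable $\xi$,
$$
\Eb\big[\xi\,\widetilde\eta\,(L_t-L_s)\big]=\E\big[\xi\,\Eo[\eta]\,(L_t-L_s)\big]=0 .
$$
Thus $N$ and $\Mo$ are $\Fb$-martingales.

Next, let $\zeta$ be bounded and $\Gc$-measurable, and let $\Phi_r:=\E[\zeta|\Gc_r]=\E[\zeta|\Fc_r]$, taken c\`adl\`ag. Since $[M,\Phi]=0$ and $\Phi$ is bounded, $M\Phi$ is a martingale. Hence, for all bounded $\Fc_s$-measurable $\chi$,
\begin{equation}\label{eq:orth}
\E\big[\zeta\,\chi\,(M_t-M_s)\big]=\E\big[\chi\,(\Phi_tM_t-\Phi_sM_s)\big]=0 .
\end{equation}
Take $\chi=\eta$ and $\zeta=\Eo[\xi]$. By \eqref{eq:copy},
$$
\Eb\big[\xi\,\widetilde\eta\,(\Mt_t-\Mt_s)\big]=0\qquad\text{for \emph{every} bounded $\Fc$-measurable $\xi$.}
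$$
It follows that $\Mt$ is an $\Fb$-martingale. So is $N\Mt$, as one sees by replacing $\xi$ with $\xi N_t$ and writing $N_t\Mt_t-N_s\Mt_s=N_t(\Mt_t-\Mt_s)+\Mt_s(N_t-N_s)$. Therefore $[\Mt,N]=0$.

Finally, $\widetilde\Xi$ has the law of $\Xi$ and $\Mt^\circ=\Mo$. Approximating $\so$ by elementary $\Xi$-adapted integrands, we can thus transfer \eqref{eq:X} to the copy:
$$
\Xt=\Xt_0+\At+\Mt+\int_0^\cdot\st_s\,d\Mo_s .
$$
Since $\At$ has finite variation, $[\At,N]=0$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:UI}
For all $n$ and $T$, the variables $Q^\eps_T(X_{\cdot\wedge\tau_n})$ are uniformly integrable. Consequently, so are the $Q^\eps_T(\Xt_{\cdot\wedge\tau_n})$, and $Q^\eps_T(\Xt)$ is bounded in probability.
\end{lemma}

\begin{proof}
Write $X_{\cdot\wedge\tau_n}=X_0+A_{\cdot\wedge\tau_n}+L$, where $L$ is a continuous square integrable martingale. We have $Q^\eps_T(A_{\cdot\wedge\tau_n})\le|A|^2_{(T+1)\wedge\tau_n}\in L^1$. The nonnegative variables $Q^\eps_T(L)$ converge in probability to $\tr[L]_T$. By \eqref{eq:EQ}, their means converge to $\E|L_T|^2=\E[\tr[L]_T]$. By Scheff\'e's lemma they converge in $L^1$, which proves the first claim. The others follow by equality in law and because $\tau_n\uparrow\infty$.
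\end{proof}

The last lemma is standard, see \cite[Proposition 1.2]{RV} and \cite{GR,BTW}. We include its proof for completeness.

\begin{lemma}\label{lem:lim}
On any filtered space satisfying the usual conditions, let $N$ be a continuous local martingale, and let $K^\eps_s$ be a random field that is a.s.\ continuous in $(s,\eps)\in\R_+\times[0,1]$.

\noindent{\rm(i)} Let $Z$ be a continuous process such that $Q^\eps_T(Z)$ is bounded in probability for each $T$, and $[Z,N]$ exists and has finite variation. Then $\int_0^\cdot K^\eps_s\,d[Z,N]^\eps_s\to\int_0^\cdot K^0_s\,d[Z,N]_s$ u.c.p.

\noindent{\rm(ii)} If each $K^\eps$ is adapted and $K^0=0$, then $\frac1\eps\int_0^\cdot K^\eps_s\,\Delta N_s\,ds\to0$ u.c.p.
\end{lemma}

\begin{proof}
(i) Replace both $K^\eps$ and $K^0$ by the step process $s\mapsto K^0_{\lfloor ks\rfloor/k}$. The convergence then holds by the definition of $[Z,N]$. By \eqref{eq:CS}, the total variations of $[Z,N]^\eps$ on $[0,T]$ are bounded in probability. So, by the uniform continuity of $K$ on $[0,T]\times[0,1]$, the errors made in this replacement vanish in probability, uniformly on $[0,T]$, as $\eps\to0$ and then $k\to\infty$.

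(ii) Let $\kappa_\eps:=\sup_{s\le T}|K^\eps_s|$, which tends to $0$ a.s. For $t\le T$, the stochastic Fubini theorem gives
$$
\frac1\eps\int_0^tK^\eps_s\,\big(N_{(s+\eps)\wedge t}-N_s\big)\,ds=\int_0^t\Big(\frac1\eps\int_{(r-\eps)^+}^rK^\eps_s\,ds\Big)\,dN_r .
$$
The integrand on the right is adapted and bounded by $\kappa_\eps$, so the right-hand side tends to $0$ uniformly on $[0,T]$, in probability. The left-hand side differs from $\frac1\eps\int_0^tK^\eps_s\Delta N_s\,ds$ by at most $2\kappa_\eps\sup_{r\le T+1}|N_r|$.
\end{proof}

\section{An extension to flows of weak Dirichlet distributions}\label{sec:WD}

In the remark that follows their theorem, the authors of \cite{BTW} ask whether the formula survives when the process $A$ in \eqref{eq:X} is only orthogonal. It does, once the moment condition on $|A|$ is replaced by the following weaker one.

\begin{theorem}\label{thm:WD}
Let $A$ be a continuous orthogonal process, not necessarily of finite variation. Omit the term $|A|^2_{t\wedge\tau_n}$ from Assumption \ref{ass:X}{\rm(i)}, and suppose instead that, for all $n$ and $T$,
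\begin{equation}\label{eq:A}
\sup_{t\le T}|A_{t\wedge\tau_n}|\in L^2
\qquad\text{and}\qquad
\big(Q^\eps_T(A_{\cdot\wedge\tau_n})\big)_{0<\eps\le1}\ \text{is uniformly integrable.}
\end{equation}
Under the remaining hypotheses of Theorem \ref{thm:main}, formula \eqref{eq:Ito} holds with $\Gamma$ orthogonal.
\end{theorem}

\begin{proof}
The finite variation of $A$ was used three times in Section \ref{sec:Ito}: for the continuity of $m$, in Lemma \ref{lem:UI}, and for the identity $[\At,N]=0$ in Lemma \ref{lem:bracket}. Condition \eqref{eq:A} takes care of the first two uses. The third is Lemma \ref{lem:A} below.
\end{proof}

\begin{lemma}\label{lem:A}
Let $\Hc$ be the Hilbert space of continuous $L^2$-bounded martingales starting from $0$. Under the hypotheses of Theorem \ref{thm:WD}, $[\At,N]=0$ for all $N\in\Hc$.
\end{lemma}

\begin{proof}
Let $\Sc:=\{N\in\Hc:[\At,N]=0\}$. By \eqref{eq:A}, $Q^\eps_T(\At)$ is bounded in probability. Hence $\Sc$ is a closed subspace, by \eqref{eq:CS} and \eqref{eq:EQ}. It is enough to show that any $N\in\Sc^\perp$ belongs to $\Sc$.

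Let $\Phi\in\Hc$ be a $\G$-martingale. Then $(\At,\Phi)$ has the law of $(A,\Phi)$, and $A$ is orthogonal, so $\Phi\in\Sc$. For $a\ge0$ and bounded $\Fc_a$-measurable $\xi$, we get
$$
\big[\At,\,\xi(\Phi-\Phi_{\cdot\wedge a})\big]=\xi\big([\At,\Phi]-[\At,\Phi]_{\cdot\wedge a}\big)=0 .
$$
Thus $\xi(\Phi-\Phi_{\cdot\wedge a})\in\Sc$, and $\E[\xi(\Phi_\infty-\Phi_a)N_\infty]=0$. This means that $N\Phi$ is a martingale, so $[N,\Phi]=0$. A purely discontinuous $\G$-martingale remains purely discontinuous in $\F$, because its bracket is the sum of its squared jumps in either filtration. Its bracket with the continuous martingale $N$ therefore vanishes too. Decomposing a bounded $\G$-martingale $\Phi$ into its continuous and purely discontinuous parts, we conclude that $[N,\Phi]=0$ for all such $\Phi$.

This was the only property of the martingale $M$ used for \eqref{eq:orth}, so \eqref{eq:orth} holds for $N$. Take $\zeta=\Eo[\eta]$ there, where $\eta$ is any bounded functional of the whole path of $\Xi$. By \eqref{eq:copy},
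$$
\Eb\big[\chi\,\widetilde\eta\,(N_t-N_s)\big]=0\qquad\text{for all $s\le t$ and bounded $\Fc_s$-measurable $\chi$.}
$$
So $N$ is a martingale in the usual augmentation of $(\Fc_t\otimes\Fct_\infty)_{t\ge0}$. In this filtration, $K^\eps_s:=\At_{s+\eps}-\At_s$ is adapted, and Lemma \ref{lem:lim}(ii) gives $[\At,N]=0$.
\end{proof}

\end{document}
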